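\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=blue,citecolor=black]{hyperref}
\usepackage[margin=1in]{geometry}
\setlist[enumerate]{label=(\alph*),leftmargin=2.2em,itemsep=2pt,topsep=4pt}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\nsq}{\mathrm{nsq}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\M}{\mathrm M}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sur}{\mathrm{Sur}}
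\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dist}{\xrightarrow{\mathrm{dist}}}

\title[Orthogonal cokernels via Wall forms]
{Cokernels of random $p$-adic orthogonal matrices via Wall forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Yu determined the limiting distribution of $\mathrm{cok}(A_n-I_n)$ for a Haar-random orthogonal matrix $A_n$ over $\mathbb Z_p$ by classifying orbits and solving a moment problem. We give a short direct proof which treats all primes and both determinants together. In Wall's coordinates on the orthogonal group, the density of Haar measure is a power of the order of the torsion of the cokernel, and the problem becomes a count of alternating pairings. The exceptional law at $p=2$ comes from a rank-one shift of these pairings. We also recover the description by the spinor norm, the exact stable moments, and the characterization of the dyadic laws by their moments.
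\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Fix a prime $p$, with valuation $v_p$ and absolute value $|\cdot|_p$ on $\Q_p$. The cokernel of $T\in\M_n(\Z_p)$ is $\cok(T)=\Z_p^n/T\Z_p^n$. Over a commutative ring $R$, the symbol $\mO_n(R)$ stands for the group of matrices with $A^TA=I_n$, and $\Alt_n(R)$ for the skew-symmetric matrices with zero diagonal. We assume $n\ge2$ throughout.

\subsection{The orthogonal model and its linearization}\label{Sub11}

Friedman and Washington \cite{FW89} found that $\cok(A-I_n)$ for random $A\in\GL_n(\Z_p)$ has the same limiting law as the cokernel of a random element of the Lie algebra $\M_n(\Z_p)$. Lipnowski, Sawin and Tsimerman \cite{LST20} proved a result of this kind for symplectic similitudes. In the orthogonal case the Lie algebra is $\Alt_n(\Z_p)$, whose cokernel law was computed by Bhargava, Kane, Lenstra, Poonen and Rains \cite{BKLPR15}. Feng, Landesman and Rains \cite{FLR23} obtained the distributions of \cite{BKLPR15} from orthogonal groups of split quadratic forms, by combining a computation over $\F_p$ with a Markov property.

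Lee and Yu \cite{LY26} treated the group $\mO_n(\Z_p)$. They proved that its limiting laws are the alternating ones for odd $p$, and found different laws for $p=2$. Their proof, the only one we know of that covers $\mO_n(\Z_2)$, begins with the moments. These are computed by classifying the orbits of $\mO_n(\Z_p)$ on surjections $\Z_p^n\to H$, using lifting lemmas for Gram matrices and James's extension theorem. For $p=2$ it also needs Whitehead's quadratic functor, the O'Meara--Pollak generation theorem, and the spinor norms of stabilizers. The possible cokernels are then classified, and the laws are recovered from the moments by the results of \cite{Woo17,NW25}.

We compute the probability of each cokernel directly, and none of these steps is needed. The moments come afterwards: they converge by dominated convergence, and they are eventually constant because they are integers.

Our argument is modeled on \cite[Section 3]{BKLPR15}, where an alternating matrix $B$ is sorted according to the pairing $B^{-1}\bmod\Z_p$. We replace $B^{-1}$ by the form attached to an isometry by Wall \cite{Wal59}; see \cite{MP21} for an exposition. Modulo $\Z_p$, this form is, up to sign, the pairing of \cite[Theorem 5.1]{LY26}. Two things have to be added: a formula for Haar measure on both components (Proposition \ref{prop2b}), and an estimate over $\F_p$ which controls the integrality of $A$ (Lemma \ref{lem3a}).

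\subsection{Notation}\label{Sub12}

Let $L_n=\Z_p^n$, with standard basis $e_1,\ldots,e_n$, and put $q(x)=x^Tx/2$ for $x\in\Q_p^n$. Note that $q$ is not integral on $L_n$ when $p=2$. We index the two cosets of $\SO_n(\Z_p)$ by $\delta\in\{0,1\}$:
$$
\mO_n^{(\delta)}=\{A\in\mO_n(\Z_p):\det A=(-1)^{n-\delta}\}.
$$
Thus $\mO_n^{(\delta)}=\SO_n(\Z_p)$ exactly when $n\equiv\delta\pmod 2$. Each coset carries the normalized restriction of Haar measure. If $q(v)\ne0$, then $r_v=I_n-vv^T/q(v)$ is the reflection in $v$. Reflections generate $\mO_n(\Q_p)$ \cite[43:3]{OMe73}. As in \cite{LY26}, the \emph{spinor norm} $\mathrm{sp}_-(r_{v_1}\cdots r_{v_k})$ is the class of $\prod_i(-v_i^Tv_i)$ modulo squares.

For $H=\bigoplus_{i=1}^d\Z/p^{\lambda_i}\Z$ with $\lambda_1\ge\cdots\ge\lambda_d\ge1$, put $d(H)=d$ and $t(H)=\#\{i:\lambda_i=1\}$. The symmetric square of $H$ and, for $p=2$, Whitehead's group $\Gamma(H)$ enter only through their orders
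$$
|\Sym^2H|=p^{\sum_i i\lambda_i},\qquad |\Gamma(H)|=2^{d(H)}|\Sym^2H|.
$$
The \emph{$H$-moment} of a random module $X$ is $\bE(\#\Sur(X,H))$, where $\Sur$ denotes the set of surjective homomorphisms. All laws are on isomorphism classes of finitely generated $\Z_p$-modules, and $\dist$ means convergence of every point mass.

A finite abelian $p$-group $M$ is \emph{symplectic} if it has a perfect alternating pairing with values in $\Q_p/\Z_p$. These are the groups of the form $G\oplus G$, and the pairing is unique up to isomorphism (see \cite{Del01} and \cite[Section 3.2]{BKLPR15}). Its automorphism group is $\Sp(M)$. Put
$$
M_\delta=\Z_p^\delta\oplus M,\qquad
c_{p,\delta}=\prod_{i\ge\delta}(1-p^{-2i-1}),\qquad
\nu_\delta(M_\delta)=c_{p,\delta}\frac{|M|^{1-\delta}}{|\Sp(M)|},
$$
and let $\nu_\delta$ vanish on all other modules. The one theorem on random matrices that we quote is \cite[Theorems 3.9 and 3.11]{BKLPR15}: for every $p$, the function $\nu_\delta$ is a probability law, and for Haar-random $B_n\in\Alt_n(\Z_p)$,
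\begin{equation}\label{eq1a}
\cok(B_{2g+\delta})\dist\nu_\delta\qquad(g\to\infty).
\end{equation}

\subsection{Main results}\label{Sub13}

For odd $p$, set $\mu_{p,\delta}=\nu_\delta$. For $p=2$, write $E=\Z/2\Z$, and let $\mathcal S_{\sq}^{(\delta)}$ and $\mathcal S_{\nsq}^{(\delta)}$ consist of the modules $M_\delta$ and $E\oplus M_\delta$, respectively, with $M$ symplectic. Define measures supported on these two sets by
$$
\mu_{\sq}^{(\delta)}(M_\delta)=\frac{\#\Sur(M_\delta,E)}2\,\nu_\delta(M_\delta),\qquad
\mu_{\nsq}^{(\delta)}(E\oplus M_\delta)=\nu_\delta(M_\delta),
$$
and set $\mu_{2,\delta}=\frac12\mu_{\sq}^{(\delta)}+\frac12\mu_{\nsq}^{(\delta)}$. In the following theorems, $\delta\in\{0,1\}$ is fixed, $A_n$ is Haar-random in $\mO_n^{(\delta)}$, and $X_n=\cok(A_n-I_n)$.

\begin{thm}\label{thm1a}
For every prime $p$, the measure $\mu_{p,\delta}$ is a probability law and $X_n\dist\mu_{p,\delta}$ as $n\to\infty$. Moreover, there is a constant $C$ such that $\bP(X_n\cong X)\le C\mu_{p,\delta}(X)$ for all $n$ and $X$.
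\end{thm}

Averaging over $\delta$, the limit for the full group $\mO_n(\Z_p)$ is $\frac12\mu_{p,0}+\frac12\mu_{p,1}$. For $p=2$, the two halves of $\mu_{2,\delta}$ are separated by
$$
\ve(A)=v_2(|\cok(A-I_n)_{\tors}|)\bmod 2.
$$

\begin{thm}\label{thm1b}
Let $p=2$.
\begin{enumerate}
\item Every $A\in\SO_n(\Z_2)$ satisfies $\ve(A)=v_2(\mathrm{sp}_-(A))\bmod 2$.
\item The variable $\ve(A_n)$ is uniform on $\{0,1\}$. The measures $\mu_{\sq}^{(\delta)}$ and $\mu_{\nsq}^{(\delta)}$ are probability laws, and they are the limiting laws of $X_n$ given $\ve(A_n)=0$ and $\ve(A_n)=1$, respectively.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm1c}
In (a) and (b), let $H$ be a finite abelian $p$-group and let $n$ be large in terms of $H$.
\begin{enumerate}
\item If $p$ is odd, then $\bE(\#\Sur(X_n,H))=|\Sym^2H|$.
\item If $p=2$, then
\begin{equation}\label{eq1b}
\begin{aligned}
\bE(\#\Sur(X_n,H)\mid\ve(A_n)=0)&=|\Gamma(H)|\left(\tfrac32-2^{-d(H)-1}\right),\\
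\bE(\#\Sur(X_n,H)\mid\ve(A_n)=1)&=|\Gamma(H)|\left(\tfrac32-2^{-t(H)-1}\right).
\end{aligned}
\end{equation}
Hence $\bE(\#\Sur(X_n,H))=|\Gamma(H)|\left(\frac32-2^{-t(H)-2}-2^{-d(H)-2}\right)$.
\item The only probability law on $\mathcal S_{\sq}^{(\delta)}$ (resp.\ $\mathcal S_{\nsq}^{(\delta)}$) whose moments are given for all $H$ by the first (resp.\ second) line of \eqref{eq1b} is $\mu_{\sq}^{(\delta)}$ (resp.\ $\mu_{\nsq}^{(\delta)}$).
\end{enumerate}
\end{thm}

The moment formulas do not involve $\delta$, so they hold for $\SO_n(\Z_p)$, for its complement, and for $\mO_n(\Z_p)$. The three theorems therefore contain all four main theorems of Lee and Yu \cite[Theorems 1.1--1.4]{LY26}, to whom these statements are due. The uniform bound in Theorem \ref{thm1a} and the dyadic limits for determinant $-1$ are by-products of our proof.

\subsection{Organization}\label{Sub14}

Section \ref{Sec2} expresses Haar measure in terms of Wall forms, and Section \ref{Sec3} counts these forms modulo $\Z_p$. Theorems \ref{thm1a} and \ref{thm1b} follow in Section \ref{Sec4}. Section \ref{Sec5}, on which the limit theorems do not depend, proves Theorem \ref{thm1c}.

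\section{Haar measure in Wall coordinates}\label{Sec2}

\subsection{The Wall form}\label{Sub21}

We start with Wall's parametrization in matrix form. For $A\in\mO_n(\Q_p)$, let $U_A\subseteq\Q_p^n$ be the column space of $I_n-A$.

\begin{lem}\label{lem2a}
Let the columns of $J\in\M_{n\times m}(\Q_p)$ be a basis of a subspace $U$. The formula
\begin{equation}\label{eq2a}
I_n-A=JS^{-1}J^T
\end{equation}
gives a bijection between the $A\in\mO_n(\Q_p)$ with $U_A=U$ and the $S\in\GL_m(\Q_p)$ with $S+S^T=J^TJ$. Any such $A$ has determinant $(-1)^m$.
\end{lem}

\begin{proof}
Put $T=I_n-A$. If $A$ is orthogonal with $U_A=U$, then $T$ and $T^T=-TA^{-1}$ both have column space $U$, so $T=JRJ^T$ for a unique $R\in\GL_m(\Q_p)$. For any $T$ of this shape, with $S=R^{-1}$,
$$
A^TA=I_n\iff T+T^T=T^TT\iff R+R^T=R^TJ^TJR\iff S+S^T=J^TJ.
$$
Finally, $\det A=\det(I_m-S^{-1}J^TJ)=\det(-S^{-1}S^T)=(-1)^m$.
\end{proof}

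Replacing $J$ by $Jg$ replaces $S$ by $g^TSg$. So $S$ is the matrix of a well-defined bilinear form $s$ on $U_A$, the \emph{Wall form} of $A$, and the equation $S+S^T=J^TJ$ says that $s(x,x)=q(x)$.

For a direct summand $\Lambda\subseteq L_n$ of rank $m$, let $\mathcal W(\Lambda)$ be the set of bilinear forms $s:\Lambda\times\Lambda\to\Q_p$ with $s(x,x)=q(x)$. It is an affine space under $\Alt_m(\Q_p)$. Write $S$ for the matrix of $s$ in a $\Z_p$-basis $J$ of $\Lambda$, and call $s$ \emph{admissible} if $S$ is invertible and $S^{-1}\in\M_m(\Z_p)$. Completing $J$ to a matrix $P\in\GL_n(\Z_p)$ turns \eqref{eq2a} into $I_n-A=P\,\diag(S^{-1},0)P^T$. Hence the elements of $\mO_n(\Z_p)$ correspond bijectively to the pairs $(\Lambda,s)$ with $s$ admissible, where $\Lambda=U_A\cap L_n$, and
\begin{equation}\label{eq2b}
\cok(A-I_n)\cong\Z_p^{n-m}\oplus\cok(S^{-1}),\qquad |\cok(S^{-1})|=|\det S|_p.
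\end{equation}

\subsection{The density}\label{Sub22}

Put $m=n-\delta$. Let $d\Lambda$ be the $\GL_n(\Z_p)$-invariant probability measure on the direct summands of rank $m$; it is a point mass if $\delta=0$. Let $ds$ be the translation-invariant measure on $\mathcal W(\Lambda)$ in which each coset of $\Alt_m(\Z_p)$ has mass $1$.

\begin{prop}\label{prop2b}
For Haar-random $A\in\mO_n^{(\delta)}$, the lattice $\Lambda$ has rank $m$ almost surely, and there is a constant $\kappa_n>0$ such that the law of $(\Lambda,s)$ is
$$
\kappa_n\,\mathbf 1_{\{s\text{ admissible}\}}\,|\det S|_p^{1-n}\,ds\,d\Lambda.
$$
\end{prop}

\begin{proof}
For $\delta=0$ this is the classical Jacobian of the Cayley transform (compare \cite{Hua63,Ner13}). The variety of orthogonal matrices of determinant $(-1)^n$ is irreducible, being a translate of $\SO_n$, and $\det(I_n-A)$ is nonzero at its point $-I_n$. Subvarieties of smaller dimension have measure zero \cite[Proposition 2.1(b)]{BKLPR15}. So almost surely $A=I_n-S^{-1}$ with $S+S^T=I_n$. From $dA=S^{-1}(dS)S^{-1}$ and $SA=-S^T$ we get
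$$
A^{-1}dA=-(S^{-1})^T(dS)S^{-1}.
$$
The map $B\mapsto g^TBg$ on $\Alt_n(\Q_p)$ has determinant $(\det g)^{n-1}$. Thus the left-invariant volume form, which defines Haar measure, gives a constant multiple of $|\det S|_p^{1-n}ds$.

For $\delta=1$, put $r=\diag(1,\ldots,1,-1)$. Then $rA$ is Haar-random in $\mO_n^{(0)}$, so the first case applies to $S'=(I_n-rA)^{-1}$. The solutions of $S'+(S')^T=I_n$ can be written uniquely as
$$
S'=\begin{pmatrix}S-\frac12bb^T&-\frac12b\\[2pt] \frac12b^T&\frac12\end{pmatrix},
\qquad\text{where}\quad b\in\Q_p^m,\quad
J=\begin{pmatrix}I_m\\ b^T\end{pmatrix},\quad S+S^T=J^TJ.
$$
Using the entries of $S'$ and $S$ above the diagonal as coordinates, the substitution $S'\mapsto(b,S)$ has constant Jacobian. A Schur complement gives $\det S'=\frac12\det S$. Since $A=r(I_n-(S')^{-1})$, we have
$$
(I_n-A)S'=(I_n-r)S'+r=(J\ \ 0),\qquad J^TS'=(S\ \ 0),
$$
and therefore $I_n-A=JS^{-1}J^T$. So $J$ is a basis of $U_A$, the Wall form has matrix $S$, and the law of $(b,S)$ is proportional to $|\det S|_p^{1-n}\,dS\,db$ on the set where $A$ is integral.

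The condition $b\in\Z_p^m$ means that $\Lambda$ projects isomorphically onto the first $m$ coordinates. On this chart $J$ is a $\Z_p$-basis of $\Lambda$, so $dS=ds$. Also $db$ is proportional to $d\Lambda$, because translations of $b$ by $\Z_p^m$ are induced by $\GL_n(\Z_p)$. This proves the formula on one chart. Conjugation by permutation matrices preserves both measures being compared, and the permuted charts cover all $\Lambda$.
\end{proof}

\section{Counting Wall forms}\label{Sec3}

In this section we cut $\mathcal W(\Lambda)$ into cosets of $\Alt_m(\Z_p)$. We show that a coset determines the cokernel and that the admissible proportion of a coset is asymptotically constant. It then remains to count cosets.

\subsection{An estimate over the residue field}\label{Sub31}

Put $\pi_\infty=\prod_{i\ge1}(1-p^{-i})>0$, and recall Euler's identity
\begin{equation}\label{eq3a}
\prod_{i\ge1}(1-\tau^{-i}z)=\sum_{j\ge0}\frac{(-z)^j}{(\tau-1)(\tau^2-1)\cdots(\tau^j-1)}\qquad(\tau>1).
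\end{equation}

\begin{lem}\label{lem3a}
Let $Y$ be uniform in a coset $Y_0+\Alt_k(\F_p)\subseteq\M_k(\F_p)$, and let $\rho$ be the rank of $Y_0+Y_0^T$. Then $\bP(\det Y\ne0)\to\pi_\infty$ as $\rho\to\infty$, uniformly in $k$ and $Y_0$.
\end{lem}

\begin{proof}
Let $Q(x)=x^TY_0x=x^TYx$, a quadratic form with polar matrix $\Phi=Y_0+Y_0^T$. Fix $j$, and let $Z_j$ be the number of linearly independent $j$-tuples in $\ker Y$. An independent tuple can lie in $\ker Y$ only if $Q$ vanishes on its span. In that case, write the bilinear form $Y$ in a basis beginning with the tuple. The upper left $j\times j$ block is alternating, so the first $j$ columns vanish exactly when their $jk-\binom{j+1}2$ entries below the diagonal do. These entries are independent and uniform. Hence, for a uniform $(x_1,\ldots,x_j)\in(\F_p^k)^j$,
$$
\bE(Z_j)=p^{\binom{j+1}2}\,\bP\bigl(\text{the $x_a$ are linearly independent},\ Q(x_a)=0,\ x_a^T\Phi x_b=0\ (a<b)\bigr).
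$$
A nontrivial linear combination of the $\binom{j+1}2$ functions $Q(x_a)$, $x_a^T\Phi x_b$ is a quadratic form $R$ on $\F_p^{jk}$. Its polar matrix $\Phi_R$ has a nonzero multiple of $\Phi$ as a block, so it has rank at least $\rho$. For a nontrivial additive character $\psi$ of $\F_p$,
$$
|\bE_x\,\psi(R(x))|^2=\bE_y\bigl(\psi(R(y))\,\bE_x\,\psi(x^T\Phi_Ry)\bigr)\le\bP(\Phi_Ry=0)\le p^{-\rho}.
$$
So these functions become jointly uniform as $\rho\to\infty$. The probability of a linear dependence is at most $p^{j-k}\le p^{j-\rho}$. Therefore $\bE(Z_j)\to1$.

We finish by inclusion--exclusion. If $u=\dim\ker Y$, then $Z_j/|\GL_j(\F_p)|$ is the Gaussian binomial coefficient $\binom uj_p$. The sum
$$
\Sigma_\ell=\sum_{j=0}^\ell(-1)^jp^{\binom j2}\binom uj_p
$$
equals $1$ if $u=0$. If $u\ge1$, it telescopes to $(-1)^\ell p^{\binom{\ell+1}2}\binom{u-1}\ell_p$, because $\binom uj_p=\binom{u-1}{j-1}_p+p^j\binom{u-1}j_p$. Thus $\bP(u=0)$ lies between $\bE(\Sigma_\ell)$ and $\bE(\Sigma_{\ell+1})$. As $\rho\to\infty$, these tend to consecutive partial sums of \eqref{eq3a} with $\tau=p$ and $z=1$. Now let $\ell\to\infty$.
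\end{proof}

\subsection{Admissible forms in a coset}\label{Sub32}

Let $\Lambda\subseteq L_n$ be a direct summand of rank $m=n-\delta$, and let $\mathcal B(\Lambda)$ be the set of $\Z_p$-bilinear pairings
$$
\beta:\Lambda\times\Lambda\to\Q_p/\Z_p\qquad\text{with}\quad\beta(x,x)=q(x)\bmod\Z_p.
$$
Two such pairings differ by an alternating pairing, which lifts to $\Alt_m(\Q_p)$. So reduction modulo $\Z_p$ identifies the cosets of $\Alt_m(\Z_p)$ in $\mathcal W(\Lambda)$ with $\mathcal B(\Lambda)$. Each $\beta$ is skew-symmetric, since $x^Ty\in\Z_p$ for $x,y\in\Lambda$. For a skew-symmetric pairing $\beta$ on $\Lambda$, write $K_\beta$ for its kernel and $G_\beta$ for the finite group $\Lambda/K_\beta$.

\begin{lem}\label{lem3b}
Let $\beta\in\mathcal B(\Lambda)$. Every admissible lift $s\in\mathcal W(\Lambda)$ of $\beta$ has $\cok(S^{-1})\cong G_\beta$. The measure $\pi(\beta)\in[0,1]$ of the set of admissible lifts tends to $\pi_\infty$ as $n\to\infty$, uniformly over all $(\Lambda,\beta)$ with a given value of $d=d(G_\beta)$.
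\end{lem}

\begin{proof}
Choose a basis of $\Lambda$ in which $K_\beta=D\Z_p^m$, where $D=\diag(p^{a_1},\ldots,p^{a_d},1,\ldots,1)$ and all $a_i\ge1$. For any lift of $\beta$ we have $K_\beta=\{x\in\Z_p^m:Sx\in\Z_p^m\}$, so $SD$ is integral. If $s$ is admissible, then $K_\beta=S^{-1}\Z_p^m$. This gives the first assertion and shows that $SD\in\GL_m(\Z_p)$. Conversely, if $SD\in\GL_m(\Z_p)$, then $S^{-1}=D(SD)^{-1}$ is integral.

The last $m-d$ basis vectors lie in $K_\beta$, so the last $m-d$ rows of $S$ are integral. Hence
$$
SD\equiv\begin{pmatrix}V&*\\0&Y\end{pmatrix}\pmod p,
$$
where $V\in\M_d(\F_p)$ and $Y$ is the reduction of the lower right block of $S$. The matrix $V$ is always invertible: if $y\in\Z_p^d$ lifted a nonzero vector of $\ker V$, then $p^{-1}D\binom y0$ would lie in $K_\beta$ but not in $D\Z_p^m$. So $s$ is admissible exactly when $\det Y\ne0$.

For a uniform lift $s$, the matrix $Y$ is uniform in a coset of $\Alt_{m-d}(\F_p)$. Moreover, $Y+Y^T$ is the Gram matrix of the standard form on a subspace of codimension $d+\delta$ in $\F_p^n$, so its rank is at least $n-2(d+\delta)$. Apply Lemma \ref{lem3a}.
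\end{proof}

\subsection{The number of cosets}\label{Sub33}

For a finite abelian $p$-group $G$, put
$$
N_n(G)=\int\#\{\beta\in\mathcal B(\Lambda):G_\beta\cong G\}\,d\Lambda.
$$
The prime $2$ needs separate treatment only in this count. The involution used below is the one by which Poonen and Stoll \cite{PS99} turn a skew-symmetric pairing into an alternating one.

\begin{lem}\label{lem3c}
There are constants $\gamma_n>0$ such that, for all $G$,
$$
\gamma_n|G|^{1-n}N_n(G)=h_n(G)\,\mu_{p,\delta}(\Z_p^\delta\oplus G),
\qquad\text{where}\quad 0\le h_n(G)\le2,\quad\lim_{n\to\infty}h_n(G)=1.
$$
\end{lem}

\begin{proof}
If $\alpha:\Lambda\times\Lambda\to\Q_p/\Z_p$ is alternating, then $G_\alpha$ is symplectic. For a given symplectic $M$, the $\alpha$ with $G_\alpha\cong M$ are the pullbacks of the pairing of $M$ along surjections $\Lambda\to M$, each obtained $|\Sp(M)|$ times. Their number $a(M)=\#\Sur(\Z_p^m,M)/|\Sp(M)|$ satisfies
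\begin{equation}\label{eq3b}
c_{p,\delta}|M|^{1-n}a(M)=\sigma\,\nu_\delta(M_\delta),\qquad
\sigma=\frac{\#\Sur(\Z_p^m,M)}{|M|^m}.
\end{equation}
Here $\sigma\le1$, and $\sigma\to1$ as $n\to\infty$. For odd $p$, the set $\mathcal B(\Lambda)$ consists of the alternating pairings, and we are done with $\gamma_n=c_{p,\delta}$.

Let $p=2$. Then $\chi(x)=x^Tx\bmod2$ is a nonzero linear functional on $L_n$, and the elements of $\mathcal B(\Lambda)$ are the pairings
$$
\beta(x,y)=\alpha(x,y)+\tfrac12\chi(x)\chi(y)\qquad(\alpha\text{ alternating}).
$$
Put $M=G_\alpha$. There are two cases.
\begin{enumerate}[label=(\roman*)]
\item If $\chi(K_\alpha)\ne0$, then the projection and $\chi$ together map $\Lambda$ onto $M\oplus E$. The pairing $\beta$ is pulled back from an orthogonal sum of perfect pairings on $M$ and $E$. So $G_\beta\cong E\oplus M$.
\item If $\chi(K_\alpha)=0$, then $\chi$ and $\beta$ descend to $M$, and $\frac12\chi=\alpha(\cdot,u)$ for some $u\in M$ with $2u=0$. Thus $\beta(x,y)=\alpha(x,y+\chi(y)u)$. Since $\alpha(u,u)=0$, we have $\chi(u)=0$, so $y\mapsto y+\chi(y)u$ is an involution of $M$. Hence $\beta$ is perfect on $M$, and $G_\beta\cong M$.
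\end{enumerate}

Consider the pairs $(\Lambda,\alpha)$ with $G_\alpha\cong M$, weighted by $d\Lambda$ and counting measure. This measure has mass $a(M)$ and is invariant under $\GL_n(\Z_2)$, which permutes the $2^n-1$ nonzero functionals $L_n\to E$ transitively. For each pair, $L_n/K_\alpha\cong M_\delta$, so exactly $\#\Sur(M_\delta,E)$ of these functionals vanish on $K_\alpha$. Case (ii) therefore occurs for the proportion
$$
\theta=\frac{\#\Sur(M_\delta,E)}{2^n-1}
$$
of the pairs. That is, $N_n(M)=\theta a(M)$ and $N_n(E\oplus M)=(1-\theta)a(M)$, and $N_n$ vanishes on all other groups. By \eqref{eq3b}, the lemma holds with
\[
\gamma_n=2^{n-2}c_{2,\delta},\qquad h_n(M)=\frac{\sigma}{1-2^{-n}},\qquad h_n(E\oplus M)=(1-\theta)\sigma.\qedhere
\]
\end{proof}

\section{Limiting laws and spinor parity}\label{Sec4}

\subsection{The limiting laws}\label{Sub41}

To find the total mass of $\mu_{\sq}^{(\delta)}$ we need the moments of $\nu_\delta$. They are known (see \cite{NW25} and \cite[Section 10.2]{LY26}), and we include the short deduction from \eqref{eq1a}.

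\begin{lem}\label{lem4a}
The $H$-moment of $\nu_\delta$ is $|\Sym^2H|$.
\end{lem}

\begin{proof}
Let $H=\bigoplus_i\Z/p^{\lambda_i}\Z$ with $\lambda_1\ge\lambda_2\ge\cdots$, and let $f\in\Sur(L_n,H)$. The law of $B_n$ is invariant under $B\mapsto gBg^T$ for $g\in\GL_n(\Z_p)$, so to compute $\bP(fB_n=0)$ we may assume that $f$ is the coordinate projection. Then $fB_n=0$ says that $p^{\lambda_i}$ divides the $(i,j)$ entry of $B_n$ for all $i\le d(H)$ and $j>i$. This has probability $p^{-\sum_i(n-i)\lambda_i}=|H|^{-n}|\Sym^2H|$. Summing over $f$, the $H$-moment of $\cok(B_n)$ is at most $|\Sym^2H|$ and tends to it. Since $\#\Sur(X,H)^2\le\sum_{H'\le H\oplus H}\#\Sur(X,H')$, the variables $\#\Sur(\cok(B_n),H)$ are bounded in $L^2$. Their means therefore pass to the limit in \eqref{eq1a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1a}]
Lemma \ref{lem4a} with $H=E$ shows that $\mu_{\sq}^{(\delta)}$ has mass $1$. So do $\nu_\delta$ and $\mu_{\nsq}^{(\delta)}$, and hence $\mu_{p,\delta}$ is a probability law for every $p$.

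By Proposition \ref{prop2b} and \eqref{eq2b}, the module $X_n$ has rank $\delta$ almost surely. Let $X=\Z_p^\delta\oplus G$ with $G$ finite. Integrating coset by coset and using the first part of Lemma \ref{lem3b}, we obtain
$$
\bP(X_n\cong X)=\kappa_n|G|^{1-n}\int\sum_{\substack{\beta\in\mathcal B(\Lambda)\\G_\beta\cong G}}\pi(\beta)\,d\Lambda.
$$
By Lemmas \ref{lem3b} and \ref{lem3c}, this has the form
$$
\bP(X_n\cong X)=\frac{\kappa_n}{\gamma_n}\,g_n(X)\,\mu_{p,\delta}(X),
\qquad\text{where}\quad0\le g_n(X)\le2,\quad\lim_{n\to\infty}g_n(X)=\pi_\infty.
$$
Sum over $X$. The left side gives $1$, and $\sum_Xg_n(X)\mu_{p,\delta}(X)\to\pi_\infty$ by dominated convergence. Thus $\kappa_n/\gamma_n\to1/\pi_\infty$, which proves both the convergence and the uniform bound.
\end{proof}

\subsection{Spinor parity}\label{Sub42}

The next lemma identifies the spinor norm with the discriminant of the Wall form. It is classical \cite{Wal59,Zas62}; the proof is a matrix version of the one in \cite[Section 2]{MP21}. For $A\in\mO_n(\Q_p)$, let $\disc(A)$ be the class of $\det S$ modulo squares, with $S$ as in \eqref{eq2a} and $\disc(I_n)=1$.

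\begin{lem}\label{lem4b}
We have $\disc(r_{v_1}\cdots r_{v_k})=q(v_1)\cdots q(v_k)$ modulo squares.
\end{lem}

\begin{proof}
It suffices to show that $\disc(A')=\disc(A)q(v)$ for $A'=Ar_v$, a statement which is symmetric in $A$ and $A'$. From $I_n-A'=(I_n-A)r_v+(I_n-r_v)$ we get $U_A+\Q_pv=U_{A'}+\Q_pv$. The dimensions of $U_A$ and $U_{A'}$ have different parities by Lemma \ref{lem2a}, so $v$ does not lie in both. Say $v\notin U_A$. Then the columns of $(J\ \ v)$ are independent, and multiplying out $A'=(I_n-JS^{-1}J^T)(I_n-vv^T/q(v))$ gives
$$
I_n-A'=(J\ \ v)\begin{pmatrix}S&J^Tv\\0&q(v)\end{pmatrix}^{-1}(J\ \ v)^T.
$$
The block matrix being inverted has determinant $q(v)\det S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1b}]
By \eqref{eq2b}, $\ve(A)=v_2(\disc(A))\bmod2$ for every $A\in\mO_n(\Z_2)$. If $\det A=1$, then $A$ is a product of an even number of reflections, so Lemma \ref{lem4b} gives $\disc(A)=\mathrm{sp}_-(A)$. This proves (a).

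Lemma \ref{lem4b} also shows that $\ve$ is a homomorphism on $\mO_n(\Z_2)$, with value $1$ at $r_{e_1}r_{e_1+e_2}\in\SO_n(\Z_2)$. Multiplication by this element preserves Haar measure on $\mO_n^{(\delta)}$, so $\ve(A_n)$ is uniform. The torsion of a module has square order on $\mathcal S_{\sq}^{(\delta)}$ and nonsquare order on $\mathcal S_{\nsq}^{(\delta)}$. Hence (b) follows from Theorem \ref{thm1a}.
\end{proof}

\section{Stable moments and moment determinacy}\label{Sec5}

\subsection{Stable moments}\label{Sub51}

We first evaluate the moments of the two explicit dyadic laws. This elementary calculation follows \cite[Section 10.2]{LY26}.

\begin{lem}\label{lem5a}
The $H$-moments of $\mu_{\sq}^{(\delta)}$ and $\mu_{\nsq}^{(\delta)}$ are the two right-hand sides of \eqref{eq1b}.
\end{lem}

\begin{proof}
Put $d=d(H)$ and $t=t(H)$, and note that
\begin{equation}\label{eq5a}
|\Sym^2(E\oplus H)|=2^{d+1}|\Sym^2H|.
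\end{equation}
Two surjections $X\to E$ and $X\to H$ are jointly surjective unless the first factors through the second. So
$$
\#\Sur(X,E)\,\#\Sur(X,H)=\#\Sur(X,E\oplus H)+(2^d-1)\#\Sur(X,H).
$$
By Lemma \ref{lem4a}, the $H$-moment of $\mu_{\sq}^{(\delta)}$ is $\frac12(2^{d+1}+2^d-1)|\Sym^2H|$, as required.

A map $E\oplus X\to H$ consists of an element $h$ of the $2$-torsion subgroup $H[2]$ and a map $X\to H$, say with image $H'$. It is surjective exactly when $H'=H$, or $[H:H']=2$ and $h\notin H'$. There are $2^d-2^{d-t}$ subgroups $H'$ of index $2$ not containing $H[2]$. Each allows $2^{d-1}$ choices of $h$ and satisfies $H\cong E\oplus H'$, whence $|\Sym^2H'|=2^{-d}|\Sym^2H|$. So the $H$-moment of $\mu_{\nsq}^{(\delta)}$ is $\bigl(2^d+\frac12(2^d-2^{d-t})\bigr)|\Sym^2H|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1c}(a) and (b)]
The bound in Theorem \ref{thm1a} holds with $2C$ in place of $C$ after conditioning on $\ve(A_n)$. By dominated convergence and Lemmas \ref{lem4a} and \ref{lem5a}, the moments in (a) and in \eqref{eq1b} converge to the stated values. It is therefore enough to show that these moments are integers for every $n$.

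This is Burnside's argument. Let $N$ be the normal subgroup of $\mO_n(\Z_p)$ given by the kernel of $\det$ if $p$ is odd, and of $(\det,\ve)$ if $p=2$. Each moment is the average of
$$
\#\Sur(\cok(A-I_n),H)=\#\{f\in\Sur(L_n,H):fA=f\}
$$
over $A$ in a coset $gN$. For fixed $f$, the map $fA$ is uniform on the orbit $fgN=(fN)g$. So $\bP(fA=f)$ is $1/|fN|$ if $g$ preserves the orbit $fN$, and $0$ otherwise. The average is thus the number of $N$-orbits preserved by $g$.
\end{proof}

\subsection{Moment determinacy}\label{Sub52}

For the last assertion we interpolate by an entire function, as in Wood \cite[Section 8]{Woo17}. Rough estimates are enough here.

\begin{proof}[Proof of Theorem \ref{thm1c}(c)]
By Lemma \ref{lem5a}, only uniqueness remains. Let $X$ be a random module with one of the two prescribed supports and the corresponding moments. Write $X=W\oplus G\oplus G$, where $W$ is the fixed module $\Z_2^\delta$ or $\Z_2^\delta\oplus E$, and put $z_i=|G/2^iG|^2$. For $H=\bigoplus_i(\Z/2^i\Z)^{a_i}$,
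\begin{equation}\label{eq5b}
\#\Hom(W,H)\prod_iz_i^{a_i}=\#\Hom(X,H)=\sum_{H'\le H}\#\Sur(X,H').
\end{equation}
So the moments determine the expectation of every polynomial in the $z_i$.

Fix a monomial $Z$, corresponding to a group $H_0$. Then $z_1^aZ$ corresponds to $H=H_0\oplus E^a$. The group $E^a$ has $2^{a^2/4+O(a)}$ subgroups. So does $H$, since any $H'\le H$ is generated by $H'\cap E^a$ and $d(H_0)$ further elements. Each $H'$-moment is at most $\frac32|\Gamma(H')|\le\frac32|\Gamma(H)|$, which is $2^{a^2/2+O(a)}$ by \eqref{eq5a}. Hence \eqref{eq5b} gives
\begin{equation}\label{eq5c}
\bE(z_1^aZ)\le2^{3a^2/4+O(a)}.
\end{equation}

Now fix a finite abelian $2$-group $G_0$, put $k=d(G_0)$, and choose $e\ge2$ with $2^{e-1}G_0=0$. By \eqref{eq3a}, the entire function
$$
F(z)=\prod_{j>k}(1-4^{-j}z)=\sum_{a\ge0}f_az^a
$$
has $|f_a|\le2^{-a(a-1)}$. Since $z_1=4^{d(G)}$, we have $F(z_1)\ne0$ exactly when $d(G)\le k$. For such $G$, the vector $(z_1,\ldots,z_e)$ takes finitely many values. Its value at $G_0$ occurs only for $G\cong G_0$, because $z_{e-1}=z_e$ forces $2^{e-1}G=0$. Interpolation on this finite set gives a polynomial $P$ in $z_1,\ldots,z_e$, depending only on $G_0$, with $F(z_1)P=\mathbf 1_{\{G\cong G_0\}}$. By \eqref{eq5c}, we may take expectations term by term:
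$$
\bP(G\cong G_0)=\sum_{a\ge0}f_a\,\bE(z_1^aP).
$$
The right side is determined by the moments.
\end{proof}

\begin{thebibliography}{BKLPR15}

\bibitem[BKLPR15]{BKLPR15}
M. Bhargava, D. M. Kane, H. W. Lenstra Jr., B. Poonen and E. Rains, Modeling the distribution of ranks, Selmer groups, and Shafarevich--Tate groups of elliptic curves, Camb. J. Math. 3 (2015), 275--321.

\bibitem[Del01]{Del01}
C. Delaunay, Heuristics on Tate--Shafarevitch groups of elliptic curves defined over $\Q$, Experiment. Math. 10 (2001), 191--196.

\bibitem[FLR23]{FLR23}
T. Feng, A. Landesman and E. M. Rains, The geometric distribution of Selmer groups of elliptic curves over function fields, Math. Ann. 387 (2023); arXiv:2003.07517.

\bibitem[FW89]{FW89}
E. Friedman and L. C. Washington, On the distribution of divisor class groups of curves over a finite field, in Th\'eorie des nombres (Quebec, 1987), de Gruyter, 1989, 227--239.

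\bibitem[Hua63]{Hua63}
L. K. Hua, Harmonic analysis of functions of several complex variables in the classical domains, Amer. Math. Soc., 1963.

\bibitem[LST20]{LST20}
M. Lipnowski, W. Sawin and J. Tsimerman, Cohen--Lenstra heuristics and bilinear pairings in the presence of roots of unity, arXiv:2007.12533.

\bibitem[LY26]{LY26}
J. Lee and M. Yu, Cokernels of random $p$-adic orthogonal matrices and their linearizations, arXiv:2609.26404.

\bibitem[MP21]{MP21}
J. McCammond and G. Paolini, Factoring isometries of quadratic spaces into reflections, arXiv:2103.02507.

\bibitem[Ner13]{Ner13}
Yu. A. Neretin, Hua measures on the space of $p$-adic matrices and inverse limits of Grassmannians, Izv. Math. 77 (2013); arXiv:1205.2113.

\bibitem[NW25]{NW25}
H. H. Nguyen and M. M. Wood, Local and global universality of random matrix cokernels, Math. Ann. 391 (2025).

\bibitem[OMe73]{OMe73}
O. T. O'Meara, Introduction to quadratic forms, Springer, 1973.

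\bibitem[PS99]{PS99}
B. Poonen and M. Stoll, The Cassels--Tate pairing on polarized abelian varieties, Ann. of Math. 150 (1999), 1109--1149.

\bibitem[Wal59]{Wal59}
G. E. Wall, The structure of a unitary factor group, Publ. Math. Inst. Hautes \'Etudes Sci. 1 (1959).

\bibitem[Woo17]{Woo17}
M. M. Wood, The distribution of sandpile groups of random graphs, J. Amer. Math. Soc. 30 (2017), 915--958.

\bibitem[Zas62]{Zas62}
H. Zassenhaus, On the spinor norm, Arch. Math. 13 (1962), 434--451.

\end{thebibliography}

\end{document}
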